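\documentclass[a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\spann}{\operatorname{span}}

\begin{document}

\title{\bf Differential constraints for evolution PDEs\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of De Vecchi and Morando on the construction of differential constraints by means of characteristic flows. The smooth and the real analytic versions are obtained together, from one differentiation along a trajectory and a comparison of two dimensions. No equations, invariants or adapted coordinates for the constraint are needed, and several hypotheses of the original statements are removed.
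\end{abstract}

\section{Introduction}

A differential constraint for the family of evolution equations
\begin{equation}\label{pde}
\partial_t u=\sum_{j=1}^r b^j(t)F_j(x,u,u_\sigma)+\sum_{i=1}^h c^i(t)G_i(x,u,u_\sigma)
\end{equation}
is a finite dimensional submanifold of the infinite jet bundle to which the total derivatives and the evolution vector fields $V_{F_j},V_{G_i}$ are all tangent. On such a submanifold \eqref{pde} reduces to a system of ODEs, whatever the coefficients $b^j,c^i$ are.

The main result of De Vecchi and Morando \cite{DM} produces a constraint $\cK$ for \eqref{pde} by moving a constraint $\cH$ for the $F_j$ alone along the characteristic flows of the $G_i$. It has a smooth version \cite[Theorem 5.5 and Remark 5.6]{DM} and an analytic one \cite[Theorem 5.7]{DM}. Both are applied to stochastic PDEs in \cite{D}, which refers to \cite{DM} for the proofs; we know of no other proof.

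The argument of \cite{DM} describes $\cK$ by equations. A moving frame normalization gives an infinite sequence of invariants which cut out $\cK$, and these are completed to coordinates adapted to a filtration common to all the flows. Tangency is then established four times: for the characteristic fields, for the total derivatives, for $V_F$ in the smooth case (by transport equations in an infinite frame), and for $V_F$ in the analytic case.

Here we use only the parametrization of $\cK$. All the fields whose tangency is wanted are put in a single distribution $\Delta$, which the flows preserve. At a point $q\in\cK$, both $T_q\cK$ and $\Delta_q$ then lie in a linear image of $T_p\cH+\Delta_p$, where $p\in\cH$ is the starting point. This space has dimension at most $\dim\cK$, so $\Delta_q\subset T_q\cK$, and the four statements follow at once. The argument does not require the $G_i$ to form a Lie algebra or to share a filtration, nor $V_F$ to be independent of the $V_{G_i}$, nor $\cH$ to be analytic.

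The tools are classical. Invariance of a distribution under a flow was derived from a linear ODE by Hermann \cite{H}, and the analytic counterpart goes back to Nagano \cite{N}. Parametrizing by composed flows and comparing ranks is the method of Lobry \cite{Lo} and Sussmann \cite{S}; see \cite{La} for the history. Invariance of $\Delta$ and Taylor expansion in iterated brackets also occur in the proofs of Theorems 5.5 and 5.7 of \cite{DM}, respectively, and a related Frobenius theory on Fr\'echet spaces is due to Filipovi\'c and Teichmann \cite{FT}. Our contribution is to show that the classical method suffices on the jet bundle, although the total derivatives and $V_F$ need not have flows.

Section \ref{prel} fixes the notation. Section \ref{char} contains the invariance lemma and Section \ref{build} the theorem; these two proofs replace those of \cite[Section 5]{DM}. Two examples follow in Section \ref{ex}. The Appendix constructs the characteristic flows that appear in the statement, so that no result of \cite{DM} is used.

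\section{Preliminaries}\label{prel}

Let $M\subset\R^m$ and $N\subset\R^n$ be open. We write $J=J^\infty(M,N)$, with coordinates $x^l,u^j_\sigma$ and projections $\pi_k:J\to J^k(M,N)$. Neighborhoods in $J$ are taken to be inverse images of open sets under some $\pi_k$. A smooth (analytic) function is a smooth (real analytic) function of finitely many coordinates, and a map or vector field is smooth (analytic) if each component is. A tangent vector is an arbitrary sequence of components.

The total derivatives and the evolution vector field generated by $F=(F^1,\dots,F^n)$ are
\[
D_l=\partial_{x^l}+\sum_{j,\sigma}u^j_{\sigma+1_l}\partial_{u^j_\sigma},
\qquad
V_F=\sum_{j,\sigma}D^\sigma(F^j)\,\partial_{u^j_\sigma}.
\]
The $D_l$ commute with each other and with every $V_F$. The bracket of generators is defined by $V_{[F,G]}=[V_F,V_G]$.

A $d$-dimensional submanifold of $J$ is locally the image of a smooth map from a $d$-manifold whose composition with some $\pi_k$ is an embedding. It is \emph{canonical} if the $D_l$ are tangent to it.

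On a finite dimensional subspace of $T_qJ$ the map $d\pi_k$ is injective for large $k$. This has two consequences.
\begin{itemize}
\item[(P1)] A smooth map from a $d$-manifold to $J$ with injective differential at a point embeds a neighborhood of that point as a $d$-dimensional submanifold.
\item[(P2)] Let $A,B\subset T_qJ$ be subspaces with $\dim A<\infty$. If $df|_A=0\Leftrightarrow df|_B=0$ for every finite linear combination $f$ of coordinates, then $A=B$.
\end{itemize}
For (P2), if $v\notin A$ then injectivity of $d\pi_k$ on $A+\R v$ gives an $f$ with $df|_A=0$ and $df(v)\neq0$. Hence $B\subset A$. In particular $\dim B<\infty$, and the roles of $A$ and $B$ can be exchanged.

\section{Characteristic flows and invariant distributions}\label{char}

We work near a point $p_0\in J$. A \emph{flow} of a vector field $X$ is a smooth map $(t,p)\mapsto\Phi_t(p)$, defined near $(0,p_0)$, such that
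\[
\Phi_0=\mathrm{id},\qquad \partial_t\Phi_t=X\circ\Phi_t,\qquad \Phi_s\circ\Phi_t=\Phi_{s+t}
\]
for small $s,t$, near $p_0$. Differentiating the last identity at $t=0$ gives, on a neighborhood of $(0,p_0)$ that does not depend on the function $f$,
\begin{equation}\label{transport}
\partial_s(f\circ\Phi_s)=X(f\circ\Phi_s).
\end{equation}
Thus $f(\Phi_{s-t}(\gamma(t)))$ is constant in $t$ for every integral curve $\gamma$ of $X$, so integral curves and flows are locally unique.

\begin{definition}\label{strong}
A generator $G$ has \emph{strong characteristics} near $p_0$ if there are a vector field $X=V_G-\sum_l g^lD_l$, finitely many functions $y=(x,z^1,\dots,z^\nu)$, and smooth maps $P,R$ of finitely many variables such that, near $p_0$,
\[
X(y)=P(y),\qquad u=R(x,z,D^\sigma z).
\]
We call $X$ the \emph{characteristic field} of $G$.
\end{definition}

This is \cite[Definition 4.6]{DM} written in terms of generators $y$ of the algebra $\cG_0$ used there. A common filtration \cite[Definition 4.11]{DM} means that near every point one $y$ serves for several generators. If $W$ is an evolution field or a total derivative, then
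\begin{equation}\label{bracket}
[X,W]=[V_G,W]+\sum_l W(g^l)D_l .
\end{equation}

\begin{proposition}\label{flow}
If $G$ has strong characteristics near $p_0$, then $X$ has a flow near $p_0$. If $G$ is analytic, so is the flow.
\end{proposition}

The first assertion is \cite[Theorem 4.8]{DM}, and the second is used without proof in \cite[Theorem 5.7]{DM}. Both are proved in the Appendix.

\begin{lemma}\label{inv}
Let $X$ have a flow $\Phi$ near $p_0$. Let $\cS$ be a family of vector fields such that each $[X,W]$, $W\in\cS$, is a finite combination of members of $\cS$ with smooth coefficients. Assume that $\cS$ is finite, or that $\Phi$ and the members of $\cS$ are analytic. Put $\Delta_p=\spann\{W(p):W\in\cS\}$. Then
\[
d\Phi_s(\Delta_p)=\Delta_{\Phi_s(p)}
\]
for all $(s,p)$ near $(0,p_0)$ with $\dim\Delta_p<\infty$.
\end{lemma}

\begin{proof}
Put $q=\Phi_s(p)$ and let $f$ be a finite linear combination of coordinates. For a vector field $W$ and $t$ between $0$ and $s$, set
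\[
f_t=f\circ\Phi_{s-t},\qquad w_W(t)=(Wf_t)(\Phi_t(p)).
\]
Then $w_W(0)=df(d\Phi_s\,W(p))$ and $w_W(s)=df(W(q))$. By (P2) it suffices to show that, if all the $w_W$ with $W\in\cS$ vanish at one endpoint, they vanish at the other.

By \eqref{transport} we have $\partial_tf_t=-Xf_t$, and therefore
\begin{equation}\label{ode}
w_W'(t)=(XWf_t-WXf_t)(\Phi_t(p))=w_{[X,W]}(t).
\end{equation}
So the derivative of each $w_W$, $W\in\cS$, is a finite combination of these same functions, with coefficients smooth in $t$. If $\cS$ is finite, this is a homogeneous linear system of ODEs, and a solution vanishing at one point is zero. In the analytic case, iterating \eqref{ode} shows that all derivatives of each $w_W$ vanish at the endpoint in question. Since $w_W$ is analytic, it is zero.
\end{proof}

\section{Construction of the differential constraint}\label{build}

\begin{definition}
The generators $G_1,\dots,G_h$ are \emph{transversal} to a submanifold $\cH$ at $p$ if the vectors $V_{G_i}(p)$ are linearly independent modulo $T_p\cH$.
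\end{definition}

If $\cH$ is canonical, the characteristic field $X_i$ of $G_i$ equals $V_{G_i}$ modulo $T\cH$. Hence this condition follows from that of \cite[Definition 5.1]{DM}, which asks for functions $f^1,\dots,f^h$ vanishing on $\cH$ with $\det(X_if^j)\ne0$.

\begin{theorem}\label{main}
Let $\cH$ be a $d$-dimensional canonical submanifold of $J$ and let $p_0\in\cH$. Let $G_1,\dots,G_h$ be transversal to $\cH$ at $p_0$ and have strong characteristics near $p_0$, with characteristic fields $X_i$ and flows $\Phi^i$. Let $\cL$ be a real vector space of evolution fields, containing the $V_{G_i}$, such that
\begin{itemize}
\item[\rm(a)] $[V_{G_i},\cL]\subset\cL$ for every $i$;
\item[\rm(b)] $W(p)\in T_p\cH+\spann\{V_{G_1}(p),\dots,V_{G_h}(p)\}$ for all $W\in\cL$ and $p\in\cH$;
\item[\rm(c)] $\cL$ is finite dimensional, or all its elements are analytic.
\end{itemize}
Then, for small enough neighborhoods $\cV$ of $0$ in $\R^h$ and $\cH_0$ of $p_0$ in $\cH$, the map
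\[
\Psi(a,p)=\boldsymbol\Phi_a(p),\qquad \boldsymbol\Phi_a=\Phi^h_{a^h}\circ\dots\circ\Phi^1_{a^1},
\]
embeds $\cV\times\cH_0$ as a canonical submanifold $\cK$ of dimension $d+h$, and every element of $\cL$ is tangent to $\cK$.
\end{theorem}

\begin{proof}
The differential of $\Psi$ at $(0,p_0)$ is $(\alpha,v)\mapsto\sum_i\alpha^iX_i(p_0)+v$, which is injective by transversality. By (P1), $\Psi$ embeds a small $\cV\times\cH_0$ as a submanifold $\cK$ of dimension $d+h$.

Let $\cS$ consist of $D_1,\dots,D_m$ and a basis of $\cL$, and let $\Delta$ be its pointwise span. We must show that $\Delta_q\subset T_q\cK$ at each point $q=\Psi(a,p)$. Since $\cH$ is canonical, (b) gives
\begin{equation}\label{dim}
\dim(T_p\cH+\Delta_p)\le d+h .
\end{equation}
By \eqref{bracket}, (a) and (c), Lemma \ref{inv} applies to $\cS$ and each $X_i$. Put $q_0=p$ and $q_i=\Phi^i_{a^i}(q_{i-1})$, so that $q_h=q$. For small $\cV$ and $\cH_0$ the lemma shows, successively, that $d\Phi^i_{a^i}$ maps the finite dimensional space $\Delta_{q_{i-1}}$ onto $\Delta_{q_i}$. Hence $d\boldsymbol\Phi_a(\Delta_p)=\Delta_q$. Moreover $X_i(q_i)\in\Delta_{q_i}$, so
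\[
\partial_{a^i}\Psi(a,p)=d\Phi^h_{a^h}\cdots d\Phi^{i+1}_{a^{i+1}}\,X_i(q_i)\in\Delta_q .
\]
These vectors, together with $d\boldsymbol\Phi_a(T_p\cH)$, span $T_q\cK$. Therefore
\[
T_q\cK\ \subset\ d\boldsymbol\Phi_a(T_p\cH)+\Delta_q\ =\ d\boldsymbol\Phi_a(T_p\cH+\Delta_p).
\]
The space on the left has dimension $d+h$. By \eqref{dim}, the one on the right has dimension at most $d+h$. So they are equal, and $\Delta_q\subset T_q\cK$.
\end{proof}

The next corollary consists of Lemmas 5.2 and 5.3, Theorem 5.5, Remark 5.6 and Theorem 5.7 of \cite{DM}, with some hypotheses omitted.

\begin{corollary}
Let $\cH$ be a finite dimensional canonical submanifold. Let $G_1,\dots,G_h$ span a Lie algebra, have strong characteristics and be transversal to $\cH$. Near any point of $\cH$, the set $\cK$ defined above is a finite dimensional canonical submanifold to which the $V_{G_i}$ and $X_i$ are tangent. Moreover:
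\begin{itemize}
\item[\rm(i)] If $V_{F_1},\dots,V_{F_r}$ are tangent to $\cH$ and each $[G_i,F_j]$ is a real linear combination of $F_1,\dots,F_r$, $G_1,\dots,G_h$, then the $V_{F_j}$ are tangent to $\cK$.
\item[\rm(ii)] If $F$ and the $G_i$ are analytic, and the Lie algebra $L$ generated by $V_F$ and the $V_{G_i}$ satisfies $L|_{\cH}\subset T\cH\oplus\spann\{V_{G_1},\dots,V_{G_h}\}$, then $V_F$ is tangent to $\cK$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\cL=\spann_\R\{V_{G_i}\}$, $\cL=\spann_\R\{V_{F_j},V_{G_i}\}$ and $\cL=L$, respectively.
\end{proof}

\begin{remark}
As in the proof of \cite[Lemma 5.2]{DM}, the construction is made near a point of $\cH$. If the hypotheses hold at every point, uniqueness of flows lets the local maps patch together. This gives an immersion $\Psi$ of a neighborhood of $\{0\}\times\cH$, with the same tangency properties. A single $\cV$ serves for any compact part of $\cH$, but not always for all of $\cH$: for $G=u^2$ and $a\neq0$, the flow $u\mapsto u/(1-au)$ is not defined on the whole graph $u=x$, $x\in\R$. The proof is unchanged if $\cH$ has a boundary.
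\end{remark}

\section{Examples}\label{ex}

\subsection{The heat equation with a quadratic potential}

The equation $u_t=u_{xx}+c^1(t)xu+c^2(t)x^2u$ is treated in \cite[Section 6.3]{DM} with the analytic theorem. It also falls under the finite dimensional case of Theorem \ref{main}. Take $G_1=xu$ and $G_2=x^2u$, let $\cH$ consist of the jets of positive constants, and let $\cL$ be spanned by the fields with generators
\[
xu,\quad x^2u,\quad u_{xx},\quad xu_x,\quad u_x,\quad u .
\]
This space is closed under brackets, and the last four fields are tangent to $\cH$. On $\cH$, the fields $V_{G_1}$ and $V_{G_2}$ send $(u_x,u_{xx})$ to $(u,0)$ and $(2xu,2u)$, which proves transversality. So the jets of $u=\lambda\exp(\alpha x+\beta x^2)$ form a differential constraint. The reduced system is
\[
\dot\lambda=(\alpha^2+2\beta)\lambda,\qquad \dot\alpha=4\alpha\beta+c^1,\qquad \dot\beta=4\beta^2+c^2 .
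\]

\subsection{Hypothesis (c) cannot be omitted}

Let $m=n=1$ and $G_1=1$, and let $\cH$ consist of the jets of $u=0$. Then $\cK$ consists of jets of small constants. Put $\chi(u)=e^{-1/u^2}$, $\chi(0)=0$, and let $\cL$ be spanned by the fields with generators $1$ and $x\chi^{(k)}(u)$, $k\ge0$. Condition (a) holds. So does (b), because all these fields except $V_{G_1}$ vanish on $\cH$. But on $\cK$ we have $u_x=0$ and $V_{x\chi(u)}(u_x)=\chi(u)$, so $V_{x\chi(u)}$ is not tangent to $\cK$.

\section{Appendix}

We prove Proposition \ref{flow}. The idea is that $X$ becomes a prolonged point vector field when the $z$'s are taken as dependent variables. For the general theory of flows on infinite jet spaces see \cite{C,TCD}. We use only the classical prolongation of point transformations \cite[Section 2.3]{O} and, in the last subsection, a theorem of Malgrange.

\subsection{Existence of the flow}

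Call a smooth map $T$ between open sets of infinite jet spaces in $m$ independent variables a \emph{Cartan map} if the matrix $(D_l(x^i\circ T))$ is invertible and, for all $f$,
\begin{equation}\label{cartan}
D_l(f\circ T)=\sum_i D_l(x^i\circ T)\,(D_if)\circ T .
\end{equation}
Compositions of Cartan maps are Cartan maps. Formula \eqref{cartan} determines all components of $T$ recursively from $\pi_0T$, and each step inverts the same matrix.

Let $J'=J^\infty(\R^m,\R^\nu)$. Definition \ref{strong} gives Cartan maps $\iota=(x,D^\sigma z)$ from $J$ to $J'$ and $\rho=(x,D^\sigma R)$ from $J'$ to $J$, defined near $p_0$ and $\iota(p_0)$, with $\rho\iota=\mathrm{id}$.

Regard $P$ as a vector field on an open subset of $\R^m\times\R^\nu$. Its ordinary flow prolongs to Cartan maps $\Theta_t$ of $J'$. These are defined to all orders on one neighborhood of $(0,\iota(p_0))$, because the matrix in \eqref{cartan} is the identity at $t=0$. They form the flow of the prolonged field $\hat P$, which projects to a field $\hat P_k$ on each finite jet space. Both $Y=X$, by \eqref{bracket}, and $Y=\hat P$, by the prolongation formula, satisfy
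\[
Y(D_lf)=D_l(Yf)-\sum_iD_l(Yx^i)\,D_if .
\]
Starting from $X(y)=P(y)$, induction on the order gives $d\iota\,X=\hat P\circ\iota$.

Put $\Phi_t=\rho\,\Theta_t\,\iota$. We claim that, near $(0,p_0)$,
\begin{equation}\label{conj}
\iota\,\Phi_t=\Theta_t\,\iota .
\end{equation}
Both sides are Cartan maps, so it is enough to compare their components of order zero. Choose $k$ such that $R$ and $y\circ\rho$ have order at most $k$. Then choose $r$ so large that $\pi_k\iota=\iota_k\pi_r$ for a map $\iota_k$ on an open subset of $J^r(M,N)$. Let $e:J^r(M,N)\to J$ complete an $r$-jet with the higher coordinates of $p_0$, and let $\psi_t$ be the ordinary flow of the field $d\pi_r(X\circ e)$. This field is $\iota_k$-related to $\hat P_k$, so
\[
\pi_k\Theta_t\iota(p)=\pi_k\iota(p'),\qquad\text{where } p'=e(\psi_t(\pi_rp)).
\]
Evaluating $y\circ\rho$ on both sides gives $y(\Phi_t(p))=y(p')=\pi_0\Theta_t\iota(p)$, which proves \eqref{conj}. Consequently
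\[
\Phi_s\Phi_t=\rho\,\Theta_s\Theta_t\,\iota=\Phi_{s+t},\qquad
\partial_t\Phi_t=d\rho\,(\hat P\circ\iota\Phi_t)=d\rho\,d\iota\,(X\circ\Phi_t)=X\circ\Phi_t ,
\]
and $\Phi$ is a flow of $X$.

Evaluating $\pi_0\rho$ instead gives $\pi_0\Phi_t(p)=\pi_0(p')$. If $X$ is analytic, so is $\psi$, hence so is $\pi_0\Phi$. By \eqref{cartan}, every component of $\Phi$ is then analytic on the same neighborhood.

\subsection{Analyticity of the characteristic field}

It remains to see that $g=(g^1,\dots,g^m)$ is analytic when $G$ is. The proof of \cite[Theorem 5.7]{DM} takes the characteristic fields to be analytic, as does \cite[Remark 5.8]{DM}. With that reading of the hypothesis, and in the smooth case, this subsection is not needed.

Work on a connected neighborhood of $p_0$. Let $\cG_k$ be the algebra of smooth functions of $x$ and $D^\sigma z$, $|\sigma|\le k$. From $d\iota\,X=\hat P\circ\iota$ we get $X\cG_k\subset\cG_k$. Since $g=-X(x)$ has components in $\cG_0$, also $V_G\cG_k\subset\cG_{k+1}$. Every coordinate of $J$ lies in some $\cG_k$, so $c=\max_{i\ge0}(\operatorname{ord}V_G^iu-i)$ is finite and nonnegative. By the choice of $c$, the analytic matrices
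\[
s_i(\xi)=\sum_{|\tau|=i+c}\xi^\tau\,\frac{\partial(V_G^iu)}{\partial u_\tau},\qquad \xi\in\R^m,
\]
are not all identically zero.

Write $\theta(f)=df-\sum_lD_lf\,dx^l$. Its Lie derivative is $L_X\theta(f)=\theta(V_Gf)-\sum_lg^l\theta(D_lf)$. By induction,
\[
L_X^k\theta(u)=\sum_{i+|\sigma|=k}\frac{k!}{i!\,\sigma!}(-g)^\sigma\,\theta(D^\sigma V_G^iu)+\cdots,
\]
where the dots stand for a combination of the forms $\theta(D^\sigma V_G^iu)$ with $i+|\sigma|<k$. The order of the left side is bounded independently of $k$, since $X$ preserves each of the algebras above. So for large $k$ the coefficients of the $du_\tau$ with $|\tau|=k+c$ vanish. Multiplying them by $\xi^\tau$ and summing gives
\[
\sum_{i=0}^k\binom ki(-g\cdot\xi)^{k-i}s_i(\xi)=0 .
\]
For large $k$ and generic $\xi$, some entry of this identity is a nonzero polynomial equation for $g\cdot\xi$ with analytic coefficients. A germ of smooth submanifold contained in a germ of real analytic set of the same dimension is an analytic submanifold \cite[Chapter VI, Proposition 3.11]{M}. Applied to the graph of $g\cdot\xi$ over a finite jet space, this shows that $g\cdot\xi$ is analytic. Taking $m$ independent generic vectors $\xi$ completes the proof. \qed

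\end{document}
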